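# Knightian Analysis Beyond the Vickrey Mechanism

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much social welfare must be lost, in undominated strategies, when $m$ identical goods are auctioned to $n$ players who know their marginal values only to within $\delta$. The answer is exactly $2\delta m(1-1/n)$. An explicit variant of the Vickrey mechanism attains it, and the matching lower bound holds under two mild conditions that allow infinite strategy spaces. Under the same conditions, we prove that every mechanism for $m$ distinct goods loses an amount exponential in $m$.

## 1 Introduction

We prove that the Vickrey mechanism can be strictly improved when the players are uncertain about their own valuations, and we find the best possible improvement.

In the model of Chiesa, Micali and Zhu [3], a player knows only a set containing his valuation, and each marginal value ranges over an interval of length at most $\delta$. He discards a strategy only if another is at least as good for all valuations in this set and all behavior of his opponents. They show that the Vickrey mechanism then loses $2\delta m$ in the worst case, and that every *finite* mechanism loses at least $2\delta m(1-1/n)$.

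**Three Questions.** First, which of these bounds is the truth? With two players they differ by a factor of two. Second, can infinitely many strategies help? The Vickrey mechanism itself is infinite, and so is not covered by the lower bound. Third, what happens when the goods are distinct? There the VCG mechanism can lose $(2^m-3)\delta$ [4], but this leaves room for a better mechanism.

**Findings.** Our Theorem 1 gives a mechanism that loses at most $2\delta m(1-1/n)$, for all $n$ and $m$. It treats the goods as divisible, penalizes large shares quadratically, and rounds the shares at random.

Our Theorem 2 proves the matching lower bound for all *regular* mechanisms. This class contains the finite mechanisms, the Vickrey mechanism, and ours, and involves no topological assumption. The theorem also shows that a regular mechanism that is efficient for perfectly informed players must lose the full $2\delta m$.

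Our Theorem 3 concerns combinatorial auctions. Every deterministic regular mechanism loses at least $(2^m-1)\delta$, and every probabilistic one at least $(2^m-1)\delta/(4m+18)$.

**In Sum.** With identical goods, the optimal loss is $2\delta m(1-1/n)$, and it becomes $2\delta m$ if one insists on efficiency in the absence of uncertainty. With distinct goods, replacing the VCG mechanism cannot remove the exponential loss.

**Related Work.** The closest work is [3] and its predecessor [2]. The latter gives an optimal probabilistic mechanism for a single good under multiplicative uncertainty, and remarks that its results extend to additive uncertainty. The case $m=1$ of our optimal bound should therefore be credited to [2]. To our knowledge, no mechanism improving on Vickrey's was known for $m\ge2$, and the exponential bound was known only for the VCG mechanism. The bound of [4] does not persist if the players minimize regret over pure strategies: the VCG mechanism then loses at most $2\min\{m,n\}\delta$ [5].

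Several of our tools have precedents. Optimizing over lotteries with VCG prices is standard [6], and our rounding is systematic sampling [8]. Clipping a bid to a player's candidate intervals comes from [3], and chaining all bundles together from [4]. Bounded mechanisms are due to Jackson [7]. Sequences of strategies, each dominating the previous one, appear in [2, 3] and in Yamashita [10]. Summing incentive constraints around a cycle goes back to Rochet [9]. Our lower bounds add two steps: we average a dominance sequence over many laps of a cycle, and, for Theorem 3, we play two players' cycles against each other.

## 2 Model

### 2.1 Notation for Auctions

There are $n\ge2$ players and $m\ge1$ goods. An allocation $A$ may leave goods unassigned.

In a *multi-unit auction*, $A_i$ is a number of copies, and a valuation is a vector of marginal values $\theta_i(1)\ge\dots\ge\theta_i(m)\ge0$. For any non-increasing $v\in\mathbb R^m$ and $a\in[0,m]$, let
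$$\bar v(a)=\int_0^a v(\lceil u\rceil)\,du .$$
Player $i$'s value for $A$ is $\bar\theta_i(A_i)$.

In a *combinatorial auction*, $A_i\subseteq[m]$ is a bundle, and a valuation is a map $\theta_i:2^{[m]}\to\mathbb R_{\ge0}$ with $\theta_i(\varnothing)=0$. Player $i$'s value for $A$ is $\theta_i(A_i)$.

In both cases, $\mathrm{SW}(\theta,A)$ is the sum of the players' values and $\mathrm{MSW}(\theta)$ is its maximum over $A$. A mechanism $M$ gives each player a strategy set $S_i$. It maps each strategy profile to a possibly random allocation and to non-negative prices with finite expectations. The utility $U_i$ is expected value minus expected price.

### 2.2 Knightian Valuation Uncertainty

Player $i$ knows only a non-empty *candidate set* $K_i$ of valuations, containing his true one. It is *$\delta$-approximate* if, on $K_i$, each coordinate (a marginal value, or the value of a bundle) varies by at most $\delta$. We fix $\delta>0$, and all candidate sets are $\delta$-approximate. In a multi-unit auction, $K_i^\bot$ and $K_i^\top$ denote the coordinatewise infimum and supremum of $K_i$. Both are non-increasing vectors.

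**Definition 2.1.** *For possibly mixed strategies, write $\sigma_i\succeq_{K_i}\tau_i$ if*
$$\forall\theta_i\in K_i\ \ \forall s_{-i}\in S_{-i}\qquad U_i(\theta_i,M(\sigma_i,s_{-i}))\ge U_i(\theta_i,M(\tau_i,s_{-i})).$$
*If one of these inequalities is strict, then $\sigma_i$* dominates *$\tau_i$. The set of pure strategies dominated by no pure or mixed strategy is $\mathsf{UD}_i(K_i)$. The* loss *of $M$ is*
$$\mathrm{Loss}(M)=\sup\big\{\mathrm{MSW}(\theta)-\mathbb E[\mathrm{SW}(\theta,M(s))]\big\},$$
*where the supremum is over all candidate sets $K_i$, all $\theta_i\in K_i$, and all $s_i\in\mathsf{UD}_i(K_i)$.*

### 2.3 Regular Mechanisms

A lower bound needs some restriction on $M$, since $\mathsf{UD}_i(K_i)$ could otherwise be empty. Let $\mathcal U_i(K_i)$ be the set of finitely supported distributions on $\mathsf{UD}_i(K_i)$.

**Definition 2.2.** *A mechanism is* regular *if, for each player $i$:*

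*(R1) for all $K_i$ and $s_i\in S_i$, some $\sigma_i\in\mathcal U_i(K_i)$ satisfies $\sigma_i\succeq_{K_i}s_i$; and*

*(R2) some strategy of $i$ has an expected price that is bounded over all $s_{-i}$.*

Condition (R1) is a version of Jackson's boundedness. Condition (R2) holds whenever a player may stay out and pay nothing. Every finite mechanism is regular (Fact B.2), and so is the Vickrey mechanism [3, Theorem 2 and footnote 9].

## 3 The First Theorem

In this section we present an optimal mechanism for multi-unit auctions.

**Definition 3.1.** *In the* quadratic Vickrey mechanism *$\mathsf{QV}_\delta$, each player bids a non-increasing vector $v_i\in\mathbb R^m$. The mechanism proceeds as follows.*

1. *It computes the unique vector of* shares *$a$ that maximizes*
$$F(a)=\sum_i\bar v_i(a_i)-\frac\delta m\sum_i a_i^2\qquad\text{over}\qquad X=\Big\{a\in\mathbb R^n_{\ge0}:\sum_i a_i=m\Big\}.$$
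2. *It charges player $i$ the price $\max_{a'\in X}F_{-i}(a')-F_{-i}(a)$, where $F_{-i}(a)=F(a)-\bar v_i(a_i)$.*
3. *It splits $[0,m)$ into consecutive half-open intervals of lengths $a_1,\dots,a_n$ and draws $\xi$ uniformly from $[0,1)$. Player $i$ receives one copy for each of the points $\xi,\xi+1,\dots,\xi+m-1$ in his interval.*

Thus $A_i\in\{\lfloor a_i\rfloor,\lceil a_i\rceil\}$ and $\mathbb E[A_i]=a_i$, so that $i$'s expected value is $\bar\theta_i(a_i)$. Negative bids are allowed only to simplify the proof; they are always dominated.

> **Theorem 1.** *Consider a multi-unit auction.*
>
> *(a) The mechanism $\mathsf{QV}_\delta$ is regular, its undominated bids are exactly those with $K_i^\bot\le v_i\le K_i^\top$, and*
> $$\mathrm{Loss}(\mathsf{QV}_\delta)\le2\delta m(1-1/n).$$
> *(b) If all marginal values lie in a known interval $[0,B]$, then for every $\gamma>0$ there is a finite mechanism with loss at most $2(\delta+\gamma)m(1-1/n)$.*

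Theorem 1 is proved in Appendix A.

**Example 3.2.** Let $n=2$ and $\delta=10$. Suppose the players' per-copy values are known to lie in $[90,100]$ and $[100,110]$, and that both bid $100$ for every copy. The Vickrey mechanism may give everything to player 1, and so realize $90m$ when $110m$ was possible. Our mechanism gives each player a share of $m/2$ and realizes $100m$ at the same valuations.

The penalty is placed on each player's *total* share. As a result, whether he wins a given portion of his $j$-th copy depends on his own bid only through $v_i(j)$. This keeps his undominated bids inside his candidate intervals.

## 4 The Second Theorem

Our second theorem shows that Theorem 1 cannot be improved, even with infinite strategy spaces. Call a mechanism *exact* if, whenever all candidate sets are singletons, every profile of undominated strategies yields the maximum social welfare.

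> **Theorem 2.** *In a multi-unit auction, let $M$ be any regular, possibly probabilistic, mechanism. Then:*
>
> *(a) $\mathrm{Loss}(M)\ge2\delta m(1-1/n)$; and*
>
> *(b) if $M$ is exact, $\mathrm{Loss}(M)\ge2\delta m$.*
>
> *Both bounds hold even if all marginal values lie in $[0,2\delta]$.*

The proof is in Appendix C. For finite mechanisms, part (a) is due to [3]. Combining Theorems 1 and 2 with the $2\delta m$ guarantee of the Vickrey mechanism [3, Corollary 1] gives the following.

**Corollary 1.** *For all $n\ge2$ and $m\ge1$, the minimum loss of a regular mechanism is $2\delta m(1-1/n)$. The minimum loss of an exact regular mechanism is $2\delta m$.*

Our mechanism uses the value of $\delta$, and part (b) shows that this is necessary. A mechanism that does not depend on $\delta$, and whose loss tends to zero with $\delta$, is exact. If it is regular, it therefore cannot beat the Vickrey mechanism for any $n$.

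## 5 The Third Theorem

Our third theorem shows that no comparable guarantee is possible for distinct goods.

> **Theorem 3.** *In a combinatorial auction with $n\ge2$ players and $m$ goods, every regular mechanism $M$ satisfies*
> $$\mathrm{Loss}(M)\ge\frac{(2^m-1)\,\delta}{4m+18}.$$
> *If $M$ is deterministic, then $\mathrm{Loss}(M)\ge(2^m-1)\,\delta$.*
>
> *Moreover, for every $L>0$ below the relevant bound, a loss greater than $L$ occurs with monotone valuations bounded by a number that depends only on $m$, $\delta$ and $L$.*

The proof is in Appendix D. The strategy sets are arbitrary, so a player may report a set of valuations, or a separate choice for every possible price list. We do not determine the exact optimal loss in this setting.

The idea is to move a player's candidate set around a cycle during which his efficient bundle passes through all $2^m$ possibilities. Because he is uncertain, the mechanism must lag behind the efficient allocation by about $\delta$ at each change of bundle. His opponent, however, traverses the same bundles in the opposite order, and a lag for one is a lead for the other. The two effects cancel, so the whole lag must be made up on the return part of the cycle. There the efficient allocation changes at most twice, and making up the lag requires a large loss.

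# Appendix

## A Proof of Theorem 1

### A.1 Threshold Prices

Fix a player $i$ and bids $v_{-i}$. For $u\in[0,m]$, let
$$C(u)=\max_{a\in X}F_{-i}(a)-\max\{F_{-i}(a):a\in X,\ a_i=u\}.$$
This function is continuous and has minimum $0$. It is strictly convex, being $\delta u^2/m$ plus a convex function. Its right derivative $\pi$ is therefore strictly increasing. Neither $C$ nor $\pi$ depends on $v_i$.

The share $a_i$ maximizes $\bar v_i(u)-C(u)$, and the price is $C(a_i)$. Since $v_i(\lceil u\rceil)-\pi(u)$ is strictly decreasing, the interval $[0,a_i]$ coincides, up to a null set, with $\{u:v_i(\lceil u\rceil)>\pi(u)\}$. Hence
$$U_i(\theta_i,\mathsf{QV}_\delta(v))=-C(0)+\int_0^m\big(\theta_i(\lceil u\rceil)-\pi(u)\big)\,\mathbf 1\big[v_i(\lceil u\rceil)>\pi(u)\big]\,du.\tag{A.1}$$
By strict concavity, $a_i$ and $v_{-i}$ determine all the other shares.

**Claim A.1.** *Let $\ell,h$ be non-increasing vectors with $\ell\le\theta_i\le h$ for all $\theta_i\in K_i$. For a bid $v_i$, let $v_i^*=\min\{\max\{v_i,\ell\},h\}$ coordinatewise. Then $v_i^*$ is a valid bid and $v_i^*\succeq_{K_i}v_i$. If the two bids produce different share vectors against some $v_{-i}$, then $v_i^*$ dominates $v_i$.*

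*Proof.* Minima and maxima of non-increasing vectors are non-increasing. Suppose the indicators in (A.1) for the two bids differ at $u$, and let $j=\lceil u\rceil$. There are two cases.

- If only $v_i^*$ wins $u$, then $\pi(u)<v_i^*(j)=\ell(j)\le\theta_i(j)$.
- If only $v_i$ wins $u$, then $\pi(u)\ge v_i^*(j)=h(j)\ge\theta_i(j)$, and $\pi(u)=\theta_i(j)$ for at most one $u$.

So the integrand for $v_i^*$ is at least as large everywhere, and strictly larger at almost every point where the indicators differ. If the share vectors differ, then so does $a_i$, and these points have positive measure. □

**Claim A.2.** *Let $j\in[m]$ and $y,\beta\in\mathbb R$. There are bids $v_{-i}$ such that $\pi(u)=y+2\delta(2u-m)/m$ on $(j-1,j)$, and such that $a_i\in[j-1,j]$ for every bid of $i$ with entries in $[-\beta,\beta]$.*

*Proof.* Take $H>\max\{\beta,|y|\}+2\delta$. One opponent $k$ bids $H$ for his first $m-j$ copies, $y$ for the next, and $-H$ for the rest. All other opponents bid $-H$ throughout.

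The marginal penalty $2\delta u/m$ lies in $[0,2\delta]$. If $a_k<m-j$, moving a little share to $k$ would increase $F$. If an opponent held a portion for which he bid $-H$, moving a little of it to $i$ would increase $F$. So $a_k\in[m-j,m-j+1]$ and $a_i=m-a_k$.

Similarly, for fixed $a_i=u\in[j-1,j]$, the function $F_{-i}$ is maximized by giving all of $m-u$ to $k$. On this interval, up to a constant,
$$C(u)=-\bar v_k(m-u)+\tfrac\delta m\big(u^2+(m-u)^2\big).$$
Differentiating gives the claim. □

### A.2 Social Welfare

**Claim A.3.** *If $|v_i(j)-\theta_i(j)|\le\delta$ for all $i$ and $j$, then the shares satisfy*
$$\mathrm{MSW}(\theta)-\sum_i\bar\theta_i(a_i)\le2\delta m(1-1/n).$$

*Proof.* The right and left partial derivatives of $F$ at $a$ are
$$\alpha_i^+=v_i(\lfloor a_i\rfloor+1)-\frac{2\delta a_i}m\quad(a_i<m),\qquad\alpha_i^-=v_i(\lceil a_i\rceil)-\frac{2\delta a_i}m\quad(a_i>0).$$
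We have $\alpha_i^+\le\alpha_k^-$ whenever both are defined: for $i\ne k$ by optimality, and for $i=k$ because $v_i$ is non-increasing. Choose $\lambda$ with $\max_i\alpha_i^+\le\lambda\le\min_k\alpha_k^-$. Put $\mu=\lambda+\delta$ and $f_i=a_i/m$. Then
$$\theta_i(\lceil u\rceil)\le\mu+2\delta f_i\ \text{ for }u>a_i,\qquad\theta_i(\lceil u\rceil)\ge\mu-2\delta(1-f_i)\ \text{ for }0<u<a_i.$$
Integrating, for every $b_i\in[0,m]$,
$$\bar\theta_i(b_i)-\bar\theta_i(a_i)-\mu(b_i-a_i)\le2\delta\big[f_i(b_i-a_i)^++(1-f_i)(a_i-b_i)^+\big]\le2\delta m f_i(1-f_i).$$
Let $b$ be an efficient allocation that assigns all $m$ copies, and sum over $i$. The terms in $\mu$ cancel. What remains is at most $2\delta m(1-\sum_if_i^2)$, and $\sum_if_i^2\ge1/n$ because $\sum_if_i=1$. □

### A.3 Deducing Theorem 1

*Part (a).* Call $\{v_i:K_i^\bot\le v_i\le K_i^\top\}$ the *box*, and let $v_i^*$ be the clipping of $v_i$ to the box.

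Suppose $v_i(j)\ne v_i^*(j)$ for some $j$. By Claim A.2, the opponents can place $\pi(j-\frac12)$ strictly between these two numbers. The two bids then receive different shares, so $v_i$ is dominated by Claim A.1.

Next let $v_i$ be in the box, and suppose a mixed strategy $\sigma$ dominates it. By Claim A.1 we may clip every bid drawn from $\sigma$, and so assume that $\sigma$ is supported on the box. Fix $j$, and use Claim A.2 with $\pi(j-\frac12)=v_i(j)$ and with $\beta$ bounding the box. By (A.1), every $t\in\{\theta_i(j):\theta_i\in K_i\}$ satisfies
$$\mathbb E_{w\sim\sigma}\int_{j-1}^j(t-\pi(u))\big(\mathbf 1[w(j)>\pi(u)]-\mathbf 1[v_i(j)>\pi(u)]\big)\,du\ge0.$$
The left side is affine in $t$, so the inequality extends to $t=v_i(j)\in[K_i^\bot(j),K_i^\top(j)]$. For this $t$, the integral is strictly negative whenever $w(j)\ne v_i(j)$, and is zero otherwise. So $w(j)=v_i(j)$ almost surely. Since $j$ was arbitrary, $\sigma$ is the point mass at $v_i$, which does not dominate $v_i$. This is a contradiction.

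Thus $\mathsf{UD}_i(K_i)$ is the box. Condition (R1) follows from Claim A.1. Condition (R2) holds because the zero bid pays $\min C=0$. The loss bound follows from Claim A.3.

*Part (b).* Run $\mathsf{QV}_{\delta+\gamma}$ with bid entries restricted to $\{0,\gamma,\dots,\lceil B/\gamma\rceil\gamma\}$. Let $\ell$ be $K_i^\bot$ rounded down to this grid, and $h$ be $K_i^\top$ rounded up. Clipping preserves the grid. By Claim A.1, an undominated $v_i$ therefore produces the same share vector as $v_i^*$ against all opponents' bids on the grid.

Replacing the bids one at a time, an undominated profile $v$ has the same shares as $v^*$. Finally $|v_i^*(j)-\theta_i(j)|\le\delta+\gamma$ for all $\theta_i\in K_i$, so Claim A.3 applies with parameter $\delta+\gamma$. ∎

## B A Structural Lemma

The following lemma applies to both kinds of auction. Its error term is uniform over the opponents' strategies, which is what lets us dispense with finiteness.

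**Lemma B.1.** *Let $M$ be regular, let $K^1,\dots,K^T$ be candidate sets of player $i$, and let $\eta>0$. There exist $\sigma^t\in\mathcal U_i(K^t)$, for $t\in[T]$, such that, with $\sigma^0=\sigma^T$,*
$$\forall t\in[T]\ \ \forall\theta_i\in K^t\ \ \forall s_{-i}\qquad U_i(\theta_i,M(\sigma^t,s_{-i}))\ge U_i(\theta_i,M(\sigma^{t-1},s_{-i}))-\eta .$$

*Proof.* Let $\rho^0$ be a strategy whose expected price is always at most $\beta$, as given by (R2). By linearity, (R1) extends to finitely supported mixed strategies. So, for $k=0,1,\dots$ and $t\in[T]$, we can successively choose
$$\rho^{kT+t}\in\mathcal U_i(K^t)\qquad\text{with}\qquad\rho^{kT+t}\succeq_{K^t}\rho^{kT+t-1}.$$
For an integer $R\ge1$, set $\sigma^t=\frac1R\sum_{k=0}^{R-1}\rho^{kT+t}$. For $t\ge2$ we have $\sigma^t\succeq_{K^t}\sigma^{t-1}$.

For $t=1$, fix $\theta_i\in K^1$ and $s_{-i}$, and write $U(\cdot)$ for the corresponding utility. Then
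$$U(\sigma^1)\ge\frac1R\sum_{k=0}^{R-1}U(\rho^{kT})=U(\sigma^T)+\frac{U(\rho^0)-U(\rho^{RT})}R .$$
The set $K^1$ is bounded, so its values for all allocations are at most some $\beta'$. Since prices are non-negative, $U(\rho^{RT})\le\beta'$. Also $U(\rho^0)\ge-\beta$. It suffices to take $R\ge(\beta+\beta')/\eta$. □

By averaging, the same inequalities hold against finitely supported mixed strategies of the opponents.

**Fact B.2.** *Every finite mechanism is regular.*

*Proof.* Condition (R2) is immediate. For (R1), fix $K_i$ and $s_i$, and take $\theta^\circ$ in the relative interior of the convex hull of $K_i$. On the non-empty compact set $\{\sigma:\sigma\succeq_{K_i}s_i\}$, choose $\sigma$ maximizing $\sum_{s_{-i}}U_i(\theta^\circ,M(\sigma,s_{-i}))$.

Suppose a strategy in the support of $\sigma$ were dominated, and replace it by a strategy dominating it. The result stays in the set. It also has a larger sum, because an affine function that is non-negative on $K_i$, and positive somewhere on $K_i$, is positive at $\theta^\circ$. So $\sigma\in\mathcal U_i(K_i)$. □

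## C Proof of Theorem 2

For an interval $I\subseteq\mathbb R_{\ge0}$ of length at most $\delta$, let $K[I]$ be the set of valuations $(x,\dots,x)$ with $x\in I$. Let $q_i(\sigma)$ be the expected number of copies that $i$ receives under the profile $\sigma$.

**Claim C.1.** *Suppose $x\in I$ and $x-\gamma,x+\gamma\in J$, where $\gamma>0$. For every $\eta>0$ there are $\sigma_i\in\mathcal U_i(K[I])$ and $\sigma_i'\in\mathcal U_i(K[J])$ such that*
$$\forall s_{-i}\qquad|q_i(\sigma_i',s_{-i})-q_i(\sigma_i,s_{-i})|\le\eta.$$

*Proof.* Apply Lemma B.1 to $K[I]$ and $K[J]$ with error $\gamma\eta/2$. Add the inequality for $x\in I$ to that for $x\pm\gamma\in J$. The prices cancel, leaving $\pm\gamma\,\big(q_i(\sigma_i',s_{-i})-q_i(\sigma_i,s_{-i})\big)\ge-\gamma\eta$. □

Fix $\gamma\in(0,\delta/2)$ and a small $\eta>0$.

*Part (a).* Apply the claim to every player, with $I=[0,\delta]$, $J=[\delta-\gamma,2\delta-\gamma]$ and $x=\delta$. Some player, say player 1, has $q_1(\sigma)\le m/n$. Hence $q_1(\sigma_1',\sigma_{-1})\le m/n+\eta$. Let his true per-copy value be $2\delta-\gamma$, and everyone else's be $0$. The expected loss under $(\sigma_1',\sigma_{-1})$ is then at least
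$$(m-m/n-\eta)(2\delta-\gamma).$$
Some pure profile in the support loses at least as much, and it is undominated. Let $\eta,\gamma\to0$.

*Part (b).* Apply the claim to player 1 with $I=\{\delta\}$ and $J=[\delta-\gamma,2\delta-\gamma]$. Apply it to player 2 with $I=\{\delta+\gamma\}$ and $J=[2\gamma,\delta+2\gamma]$. Every other player has the candidate set $\{0\}$ and plays a fixed undominated strategy, which exists by (R1).

Exactness gives $q_2(\sigma_1,\sigma_2)=m$. So $q_2(\sigma_1,\sigma_2')\ge m-\eta$, and thus $q_1(\sigma_1,\sigma_2')\le\eta$. It follows that $q_1(\sigma_1',\sigma_2')\le2\eta$. With true per-copy values $2\delta-\gamma$ and $2\gamma$, the loss is at least $(m-2\eta)(2\delta-3\gamma)$. Let $\eta,\gamma\to0$. ∎

## D Proof of Theorem 3

### D.1 The Candidate Sets

Fix $L>0$ and an integer $r\ge2$, and set
$$D=2^m-1,\quad\kappa=20L,\quad Z=r\kappa D,\quad H=ZD+\kappa D^2/2,\quad G=2H+\delta.$$
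The additive function $p(S)=\sum_{k\in S}2^{k-1}$ is a bijection from bundles to $\{0,\dots,D\}$. For $i\in\{1,2\}$, a *position* $(z_i,y_i)\in[0,Z]\times[0,H]$ defines a *center* $c_i$ by
$$c_1(S)=G|S|+z_1\,p(S)+y_1\mathbf 1[S=[m]]-\tfrac\kappa2p(S)^2,$$
$$c_2(S)=G|S|+z_2\,p(S)+y_2\mathbf 1[S=[m]].$$
The corresponding candidate set is
$$K(c_i)=\{\theta_i:|\theta_i(S)-c_i(S)|\le\delta/2\text{ for all }S\ne\varnothing\}.$$
Adding a good raises $c_i$ by at least $G-\kappa D^2/2\ge\delta$, so all these valuations are monotone. They are bounded by $Gm+ZD+H+\delta$. Every other player has the candidate set $\{0\}$ and plays a fixed undominated strategy.

We assume that $M$ loses at most $L$ on all these profiles, and derive a lower bound on $L$.

From now on, welfare is evaluated at the centers. The *deficit* of an allocation is the maximum welfare minus its welfare. For $g>0$, define
$$\phi(g)=\begin{cases}\mathbf 1[g\le L]&\text{if $M$ is deterministic,}\\ \min\{1,L/g\}&\text{otherwise,}\end{cases}\qquad\Lambda=\int_0^H\phi(g)\,dg.$$
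When the players mix over undominated strategies, the deficit is at least $g$ with probability at most $\phi(g)$. In the probabilistic case this is Markov's inequality.

Call an allocation *full* if players 1 and 2 together receive all the goods. We use four facts.

**(F1)** An allocation that is not full has deficit at least $G$, since the remaining goods could be given to player 2.

**(F2)** If $y_1=y_2=0$, the full allocation with $p(A_1)=j$ has welfare $Gm+z_2D+j(z_1-z_2)-\kappa j^2/2$. So the maximum welfare is
$$Gm+z_2D+\psi(z_1-z_2),\qquad\text{where }\psi(z)=\max_{j\in\{0,\dots,D\}}\big(jz-\kappa j^2/2\big).$$

**(F3)** Let $y_1=y_2=0$ and $z_1-z_2=\kappa j$, with $j\in\{0,\dots,D\}$. By (F1) and (F2), every allocation other than the full one with $p(A_1)=j$ has deficit at least $\kappa/2$. The same holds for $j=D$ when $z_1-z_2\ge\kappa D$, and for $j=0$ when $z_1-z_2\le0$.

**(F4)** If $y_i=H$ and $y_{3-i}=0$, then giving everything to $i$ is optimal. Indeed, this yields at least $Gm+ZD$, and every other allocation yields at most that.

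### D.2 Two Cycles

Let $h>0$ be such that $\kappa/2$ is an integer multiple of $h$, and put $N=Z/h$. Starting from $(0,0)$, each of the two players' positions runs through a cycle with four phases:

- **I.** $z_i$ rises from $0$ to $Z$ in steps of $h$.
- **II.** $y_i$ rises from $0$ to $H$ in steps of $h$.
- **III.** $z_i$ returns to $0$ in a single step.
- **IV.** $y_i$ returns to $0$ in steps of $h$.

Number the positions $t=0,\dots,T$, where position $T$ is position $0$. For $t\le N$, position $t$ is $(th,0)$. Apply Lemma B.1 to each player's cycle, with error $\eta$, to obtain strategies $\sigma_1^t$ and $\sigma_2^t$.

A *line* is a pair $(i,b)$ with $i\in\{1,2\}$ and $b\in\{0,\dots,N-1\}$. On this line, player $i$ goes around his cycle, while his opponent stays at position $b$ and plays $\sigma_{3-i}^b$. At time $t$ on a given line, let:

- $c^t$ be $i$'s center;
- $x^t(S)$ be the probability that $i$ receives $S$;
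- $P^t$ be $i$'s expected price; and
- $W^t$ be the maximum welfare.

The *lag* of the step from $t$ to $t+1$ is
$$\lambda^t=W^{t+1}-W^t-(c^{t+1}-c^t)\cdot x^t .$$

Call a line *long* if $z_1-z_2$ takes all the values $0,\kappa,\dots,\kappa D$ during phase I. A line $(1,b)$ is long if and only if $bh\le Z-\kappa D$. A line $(2,b)$ is long if and only if $bh\ge\kappa D$. So at most $2N/r$ of the $2N$ lines are not long. Put $\epsilon=\phi(\kappa/2)\le1/10$.

**Claim D.1.** *The total lag of every line is at least $-T\eta$. The total lag of a long line is at least $(1-2\epsilon)D\delta-T\eta$.*

*Proof.* Use Lemma B.1 with the valuation $\theta_i\in K(c^{t+1})$ given, for $S\ne\varnothing$, by
$$\theta_i(S)=c^{t+1}(S)-\tfrac\delta2\,\mathrm{sign}\big(x^{t+1}(S)-x^t(S)\big).$$
This yields
$$c^{t+1}\cdot(x^{t+1}-x^t)-(P^{t+1}-P^t)\ge\frac\delta2\sum_{S\ne\varnothing}|x^{t+1}(S)-x^t(S)|-\eta .$$
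Sum over the cycle. The increments of $P^t$, of $W^t$ and of $c^t\cdot x^t$ each sum to zero, so the left sides sum to $\sum_t\lambda^t$. This proves the first statement.

On a long line, (F3) shows that each of the $D$ non-empty bundles has probability at least $1-\epsilon$ at some time, and at most $\epsilon$ at another. Its probability therefore has total variation at least $2(1-2\epsilon)$ around the cycle. This proves the second statement. □

**Claim D.2.** *The phase-I lags of all $2N$ lines sum to at most $N\big(hD+ZD\,\phi(G)\big)$.*

*Proof.* For $a,b\in\{0,\dots,N-1\}$, pair the step $a\to a+1$ of line $(1,b)$ with the step $b\to b+1$ of line $(2,a)$. This pairs off all phase-I steps. Both steps start at the strategy profile $(\sigma_1^a,\sigma_2^b)$. With $z=(a-b)h$, (F2) shows that their two lags sum to
$$\big[\psi(z+h)-2\psi(z)+\psi(z-h)\big]+h\,\mathbb E\big[D-p(A_1)-p(A_2)\big].$$
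The quantity inside the expectation is at most $D$, and it vanishes on full allocations. By (F1), the second term is thus at most $hD\,\phi(G)$.

For fixed $b$, the first term telescopes over $a$. Its sum is at most $hD$, because the slopes of $\psi$ lie in $[0,D]$. Summing over $a$ and $b$, and using $Nh=Z$, gives the claim. □

**Claim D.3.** *On every line, the lag of phase III is at most $0$, and the total lag of each of phases II and IV is at most $\Lambda+2h$. If $M$ is deterministic and the line is long, then the total lag of phase II is $0$.*

*Proof.* In phase III, (F4) applies before and after the step. So $W$ falls by $ZD$, and the lag is $-ZD+Z\,\mathbb E[p(A_i)]\le0$.

At the start of a step of phase II or IV, let $x=x^t([m])$. Let $g$ be the welfare of giving everything to $i$, minus the best welfare of any other allocation. The latter does not depend on $y_i$, so $W^t$ equals $g^+$ plus a constant throughout the phase. Moreover, $1-x\le\phi(g)$ if $g>0$, and $x\le\phi(-g)$ if $g<0$.

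In phase II, the lag is $(g+h)^+-g^+-hx$. It is at most $h\phi(g)$ if $g>0$, at most $h$ if $-h<g\le0$, and at most $0$ otherwise.

In phase IV, the lag is $(g-h)^+-g^++hx$. It is at most $h\phi(-g)$ if $g<0$, at most $h$ if $0\le g<h$, and at most $0$ otherwise.

In each phase, $g$ takes $H/h$ values spaced $h$ apart, so the middle case occurs at most once. Since $\phi$ is non-increasing and at most $1$, the first case contributes at most $h+\int_0^H\phi$. The total is at most $\Lambda+2h$.

Finally, on a long line, (F3) gives $g\ge\kappa/2>L$ throughout phase II. If $M$ is deterministic, then $x=1$ and every lag in this phase is $0$. □

### D.3 Deducing Theorem 3

Sum the lags over all lines and divide by $2N$. Compare the lower bound of Claim D.1 with the upper bounds of Claims D.2 and D.3. The parameters $Z,H,G$ do not depend on $h$ or $\eta$, so we may let $\eta\to0$ and then $h\to0$. We obtain
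$$\Big(1-\frac1r\Big)(1-2\epsilon)\,D\delta\le\tfrac12ZD\,\phi(G)+2\Lambda.\tag{D.1}$$

Take $r=10$. Then $H=210D^2L$, so $\Lambda\le L\big(1+\ln(210D^2)\big)$. Also $G\ge2ZD$, so the first term on the right of (D.1) is at most $L/4$. Therefore
$$0.72\,D\delta\le\tfrac14L+2L\big(1+\ln210+2m\ln2\big)\le(12.95+2.78\,m)\,L,$$
which gives $L\ge D\delta/(4m+18)$.

Now let $M$ be deterministic, so that $\epsilon=\phi(G)=0$ and $\Lambda=L$. By the last statement of Claim D.3, phase II contributes only on the lines that are not long. These form at most a $1/r$ fraction of all lines. Thus (D.1) improves to
$$\Big(1-\frac1r\Big)D\delta\le\Big(1+\frac1r\Big)L.$$
If $L<D\delta$, this fails for some $r$ that depends only on $m$, $\delta$ and $L$.

In both cases, for $L$ below the stated bound, $M$ must lose more than $L$ on one of the profiles of Section D.1. These consist of monotone valuations bounded in terms of $m$, $\delta$ and $L$. ∎

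## References

[1] William Vickrey. Counterspeculation, auctions, and competitive sealed tenders. *Journal of Finance*, 16(1):8–37, 1961.

[2] Alessandro Chiesa, Silvio Micali, and Zeyuan Allen Zhu. Knightian auctions. arXiv:1112.1147. Presented at ITCS 2012 as "Mechanism design with approximate valuations."

[3] Alessandro Chiesa, Silvio Micali, and Zeyuan Allen Zhu. Knightian analysis of the Vickrey mechanism. *Econometrica*, 83(5):1727–1754, 2015. Numbering follows arXiv:1403.6413.

[4] Alessandro Chiesa, Silvio Micali, and Zeyuan Allen Zhu. Knightian analysis of the VCG mechanism in unrestricted combinatorial auctions. arXiv:1403.6410, 2014.

[5] Alessandro Chiesa, Silvio Micali, and Zeyuan Allen Zhu. Knightian robustness from regret minimization. arXiv:1403.6409, 2014.

[6] Shahar Dobzinski and Shaddin Dughmi. On the power of randomization in algorithmic mechanism design. In *FOCS*, 2009. arXiv:0904.4193.

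[7] Matthew O. Jackson. Implementation in undominated strategies: A look at bounded mechanisms. *Review of Economic Studies*, 59(4):757–775, 1992.

[8] William G. Madow. On the theory of systematic sampling, II. *Annals of Mathematical Statistics*, 20(3):333–354, 1949.

[9] Jean-Charles Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics*, 16(2):191–200, 1987.

[10] Takuro Yamashita. Implementation in weakly undominated strategies: Optimality of second-price auction and posted-price mechanism. *Review of Economic Studies*, 82(3):1223–1246, 2015.
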